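# Coulomb Drag without Electron–Hole Asymmetry: Temperature Fluctuations and Cooper Pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

In zero magnetic field, the second–order theory of Coulomb drag gives no effect for electron–hole symmetric layers. We show that equilibrium temperature fluctuations produce a logarithmically enhanced drag in such layers. Its coefficient is found for arbitrary intralayer interactions. It is fixed by the temperature derivatives of the two resistivities, the two heat capacities, and the interlayer capacitance and heat conductance. For two films above the superconducting transition this term diverges as $(T-T_c)^{-4}$. It exceeds the known $(T-T_c)^{-3}$ term by a factor of order $(\epsilon_F/T_c)^2\,Gi\,T_c/(T-T_c)$, where $Gi$ is the Ginzburg parameter. In a perpendicular magnetic field, fluctuating Cooper pairs need no asymmetry even at second order. We calculate their non–linear susceptibility from weak fields to the vicinity of $H_{c2}(T)$. It leads to a negative magnetodrag between two superconductors and to a Hall drag between a superconductor and a normal metal.

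## I. INTRODUCTION

A current in one of two closely spaced, electrically isolated layers induces a voltage in the other [1,2]. When one layer is a superconductor, the measured signal is concentrated near its resistive transition [3,4]. It is therefore natural to ask how large a drag the Coulomb interaction can produce there.

The standard answer is due to Kamenev and Oreg (KO) [5]. To second order in the interlayer interaction, they expressed the trans–conductance $\sigma_D$ through the non–linear susceptibilities of the two layers (their Eq. (6)). In zero magnetic field each susceptibility is proportional to the electron–hole asymmetry. For two identical dirty films just above $T_c$ they obtained

$$\sigma_D^{KO}\sim e^2\eta^2\,\frac{Gi^2}{\varepsilon^3}\,\frac{\ln\kappa d}{(\kappa d)^2},\qquad \eta=\frac{\partial T_c}{\partial\mu}\sim\frac{T_c}{\epsilon_F}.\tag{1}$$

Here $\varepsilon=(T-T_c)/T_c$, $d$ is the interlayer distance, $\kappa$ is the inverse screening radius, $Gi=1/(16g)$, and $e^2g$ is the normal–state conductance. We set $\hbar=k_B=1$. A later treatment of fluctuation drag [6] is also of second order. Since $\eta^2$ is typically $10^{-6}$ or less, a process free of this factor may dominate even if it is formally of higher order.

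Several such processes are known. Levchenko and Kamenev [7] found a third–order drag between normal diffusive layers, of order $e^2/g(\kappa d)^2$. Interlayer heat exchange produces drag in graphene, through correlated density inhomogeneities or thermomagnetic effects [8]. Well–defined vortices transfer momentum between films [9]. These works do not address homogeneous films with pair fluctuations above the transition.

We define $\sigma_D$ by $\vec j_2=\sigma_D\vec E_1$ and the drag coefficient by $\rho_D=\sigma_D/\sigma_1\sigma_2$, so that ordinary friction between like carriers is positive. Our main result is

$$\boxed{\;\rho_D=\frac{T^2}{8\pi}\,\frac{d\rho_1}{dT}\,\frac{d\rho_2}{dT}\,\frac{G\,C}{c_1c_2}\,\ln\frac1{\gamma_+t_*}\;}\tag{2}$$

Here $\rho_l=1/\sigma_l$ are the layer resistivities. The electronic heat capacities $c_l$, the interlayer capacitance $C$ and the interlayer heat conductance $G$ are all per unit area. The rate $\gamma_+$ describes relaxation of the electron temperatures, and $t_*$ is the time needed to reach local equilibrium. Equation (2) holds to logarithmic accuracy for $\gamma_+t_*\ll1$. It assumes no particular model of the intralayer correlations.

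The restrictions are as follows. We consider the linear d.c. response of large homogeneous layers, with $\kappa d\gg1$ and no tunneling. Edge effects and magnetic coupling are excluded. Except for the normal layer of Sec. IV C, we neglect electron–hole asymmetry altogether, so no coefficient depends on the chemical potential. The constants under the logarithms are not calculated.

Some of our ingredients are established. Temperature fluctuations generate resistance noise [10]. Coupled charge and energy diffusion gives long–time corrections to the conductivity of a single system [11]. Langevin equations have been used for the asymmetry–induced drag [12,13]. Rectification by fluctuating pairs in zero field, which requires asymmetry, was studied in Refs. [5,14]. To our knowledge, Eq. (2) and the results of Secs. III and IV are new.

The paper is organized as follows. Equation (2) is derived in Sec. II and applied to superconducting films in Sec. III. Section IV treats the magnetodrag and the Hall drag. The results are collected in Sec. V. The appendices contain the electrodynamics of the double layer and the frequency integrals.

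## II. HYDRODYNAMIC FORMULATION OF TRANS–CONDUCTANCE

### A. Equations of motion

At times longer than $t_*$, layer $l=1,2$ is described by its charge density $n_l$ and its electron temperature $T+\theta_l$. The electrochemical potentials $\phi_l$ are related to the charges by the capacitance matrix, $n=\hat C\phi$. Without asymmetry there is no thermoelectric coupling and no thermal expansion. With a uniform field $\vec E$ applied to layer 1,

$$\partial_tn_l+\nabla\cdot\vec j_l=0,\qquad \vec j_l=\sigma_l(T+\theta_l)\vec E_l+\vec\xi_l,\qquad \vec E_l=\delta_{l1}\vec E-\nabla\phi_l,$$

$$c_l\partial_t\theta_l+\sum_mM_{lm}\theta_m=\vec j_l\cdot\vec E_l+\chi_l .\tag{3}$$

In momentum space $M_{12}=M_{21}=-G$ and $M_{ll}=G+G_l+c_lD_{Tl}q^2$. Here $G_l$ describes cooling by phonons and $D_{Tl}$ is the heat diffusion constant.

The white noises $\vec\xi_l$ and $\chi_l$ are mutually independent. Their intensities are $2T\sigma_l\delta_{lm}$ (for each Cartesian component) and $2T^2M_{lm}$. In equilibrium, therefore,

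$$\langle\theta_l^*\theta_m\rangle=\frac{T^2}{c_l}\delta_{lm},\qquad\langle\phi_l^*n_m\rangle=T\delta_{lm},\qquad\langle\theta_l^*n_m\rangle=0 .$$

The interlayer Coulomb interaction enters through

$$Z(q,s)\equiv\big[(s\hat C+q^2\hat\sigma)^{-1}\big]_{12}=\frac{s}{(\sigma_1+\sigma_2)\,q^2\,(s+\mathcal Dq^2)},\qquad \mathcal D=\frac{\sigma_1\sigma_2}{(\sigma_1+\sigma_2)C},\tag{4}$$

where $\hat\sigma=\mathrm{diag}(\sigma_1,\sigma_2)$; see Appendix A. For identical layers with electron diffusion constant $D$, one has $\mathcal D=\kappa dD$. Charge thus spreads much faster than heat.

### B. The drag current

Write $\sigma_l'=d\sigma_l/dT$ and $\int_q=\int d^2q/(2\pi)^2$. The average field in the passive layer is zero, so its average current is

$$\vec j_2=\sigma_2'\langle\theta_2\vec E_2\rangle=\sigma_2'\int_q(-i\vec q)\,\langle\theta_2^*\phi_2\rangle .\tag{5}$$

We need this correlator to first order in $\vec E$. Linearizing Eqs. (3) in the fluctuations gives

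$$\dot n_l=-q^2\sigma_l\phi_l-i\vec q\cdot\vec\xi_l-i\delta_{l1}(\vec q\cdot\vec E)\,\sigma_1'\theta_1,$$

$$c_l\dot\theta_l=-(\hat M\theta)_l+\chi_l+\delta_{l1}\vec E\cdot(\vec\xi_1-2i\vec q\,\sigma_1\phi_1).\tag{6}$$

Let $P_{lm}=\langle\theta_l^*n_m\rangle$ be the equal–time correlator and $\hat c=\mathrm{diag}(c_1,c_2)$. The condition $\dot P=0$ reads

$$\big(\hat c^{-1}\hat MP+q^2P\hat C^{-1}\hat\sigma\big)_{lm}=\delta_{l1}\delta_{m1}\frac{i\vec q\cdot\vec E}{c_1}\Big[-\sigma_1'T^2+2\sigma_1T-2\sigma_1T\Big].\tag{7}$$

The first term in the brackets comes from the modulation of the conductivity. The second comes from Joule heating by the fluctuating field. The third arises because the same noise $\vec\xi_1$ appears in both of Eqs. (6). The last two terms cancel.

To solve Eq. (7), introduce

$$\hat\Theta(t)=T^2e^{-\hat c^{-1}\hat Mt}\hat c^{-1},\qquad \hat\Phi(t)=e^{-q^2\hat C^{-1}\hat\sigma t}\hat C^{-1}.$$

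The first matrix is the equilibrium temperature correlator. The Laplace transform of $\Phi_{12}$ is $Z(q,s)$. The solution gives

$$\langle\theta_2^*\phi_2\rangle=(P\hat C^{-1})_{22}=-i(\vec q\cdot\vec E)\,\sigma_1'\int_0^\infty dt\,\Theta_{21}\Phi_{12}.$$

Inserting this into Eq. (5) and averaging over directions, we find

$$\sigma_D=-\frac{\sigma_1'\sigma_2'}{2}\int_qq^2\int_0^\infty dt\;\Theta_{21}(q,t)\,\Phi_{12}(q,t).\tag{8}$$

This expression is symmetric in the layers, as the Onsager relation demands. As a further check, its single–layer analog with frozen fluctuations gives the effective–medium correction $-\langle\delta\sigma^2\rangle/2\sigma$.

Let $\gamma_+\ge\gamma_-\ge0$ be the eigenvalues of $\hat c^{-1}\hat M$. Then

$$\Theta_{21}=\frac{T^2G}{c_1c_2}\,\frac{e^{-\gamma_-t}-e^{-\gamma_+t}}{\gamma_+-\gamma_-}.\tag{9}$$

The time integral in Eq. (8) is now a difference quotient of $Z$:

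$$\sigma_D=\frac{\sigma_1'\sigma_2'T^2G}{2c_1c_2(\sigma_1+\sigma_2)}\int_q\frac{\mathcal Dq^2}{(\mathcal Dq^2+\gamma_+)(\mathcal Dq^2+\gamma_-)} .$$

Since $D_{Tl}\ll\mathcal D$, the rates $\gamma_\pm$ may be taken at $q=0$. Equations (3) apply for $\lambda\equiv\mathcal Dq^2\lesssim1/t_*$. Hence

$$\sigma_D=\frac{\sigma_1'\sigma_2'}{\sigma_1\sigma_2}\,\frac{T^2GC}{8\pi c_1c_2}\,\mathcal L,\qquad \mathcal L=\int_0^{1/t_*}\frac{\lambda\,d\lambda}{(\lambda+\gamma_+)(\lambda+\gamma_-)}=\ln\frac1{\gamma_+t_*}+O(1).\tag{10}$$

The $O(1)$ term is bounded uniformly in $\gamma_-/\gamma_+$. Dividing by $\sigma_1\sigma_2$ gives Eq. (2).

The mechanism is as follows. A hot spot in the active layer perturbs the current flow and builds up a charge dipole. The dipole induces a transient field in the passive layer, whose time integral vanishes because $Z(q,0)=0$. Meanwhile some of the heat crosses the barrier and changes the local conductivity of the passive layer. The late part of the transient is then weighted differently from the early part, and a net current remains.

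### C. Accuracy of the result

We now check, by hydrodynamic power counting, that terms omitted from Eqs. (3) leave the logarithm unchanged. For $t>0$, Eq. (4) gives $\int_qq^2\Phi_{12}=-C/(4\pi\sigma_1\sigma_2t^2)$. Equation (8) becomes

$$\sigma_D=\frac{C\sigma_1'\sigma_2'}{8\pi\sigma_1\sigma_2}\int_{t_*}^\infty\frac{dt}{t^2}\,\Theta_{21}(t).\tag{11}$$

The logarithm appears because $\Theta_{21}\propto Gt$ for $t_*\ll t\ll1/\gamma_+$. There are two kinds of corrections.

(i) Each additional gradient, time derivative or two–dimensional loop brings a negative power of $t$. The resulting integrals either converge at $t\sim t_*$ or contain extra powers of $\gamma_\pm$. Their effect on the logarithm is only to replace $\sigma_l$, $c_l$ and $G$ by their physical values.

(ii) The uniform current is odd under electron–hole conjugation, and it depends on the potentials only through their gradients. The only allowed bilinears with one gradient are therefore $\theta_m\vec E_n$. Those with $m$ or $n$ in the other layer have coefficients that are small in $1/\kappa d$. The largest is $\partial\sigma_2/\partial T_1$ (and its counterpart with $1\leftrightarrow2$), of first order like $G$. It multiplies $\Theta_{11}=(T^2/c_1)[1-O(\gamma_+t)]$, so its logarithmic part is smaller than Eq. (10) by a factor proportional to $\gamma_+$.

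What remains is the contribution of $t\lesssim t_*$, which stays finite as $\gamma_\pm\to0$. For symmetric layers it begins with three interlayer lines. Rescaling their two independent momenta by $\mathcal D^{-1/2}$ shows that it is proportional to $(\kappa d)^{-2}$, as in Ref. [7].

For purely Coulomb heat exchange, $GC\propto(\kappa d)^{-2}$ as well. If phonon cooling is negligible, $\gamma_+\propto1/\kappa d$ and $\mathcal L=\ln\kappa d+\mathrm{const}$. Equation (2) is then the leading term of the drag at large $\kappa d$.

A perpendicular magnetic field does not change the form of Eq. (2). The Hall conductivity vanishes by symmetry. The Nernst and Ettingshausen currents are transverse at linear order. At the next order they couple $\vec E$ only to two temperature fields, and add only a total derivative to the current.

## III. DRAG NEAR THE SUPERCONDUCTING TRANSITION IN ZERO FIELD

For diffusive layers, Coulomb fluctuations give the heat conductance (Appendix A)

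$$G=\frac{3\zeta(3)}{2\pi}\,\frac{CT^2}{e^2(g_1+g_2)} .\tag{12}$$

Here $g_l=2\nu_lD_l$, and $\nu_l$ is the density of states per spin. We use $c_l=2\pi^2\nu_lT/3$ and $C/\nu_l=e^2/\kappa_ld$. Equation (10) then becomes

$$\sigma_D=\frac{27\zeta(3)}{64\pi^6}\,\frac{e^2}{g_1+g_2}\,\frac{\alpha_1\alpha_2}{\kappa_1\kappa_2d^2}\,\mathcal L,\qquad\alpha_l=\frac{d\ln\sigma_l}{d\ln T}.\tag{13}$$

In a normal metal $\alpha_l$ is small, and Eq. (13) is unimportant. Near $T_c$ it becomes large. The time $t_*$ is then the longer of the electron–electron relaxation time and the Ginzburg–Landau time.

In the Gaussian region $Gi\ll\varepsilon\ll1$, the fluctuation corrections to $c_l$ and $G$ are small. All contributions to the fluctuation conductivity, including the Maki–Thompson one, enter through $\alpha_l$. If the Aslamazov–Larkin term $e^2/16\varepsilon$ [15] dominates, as assumed by KO, then $\alpha=-Gi/\varepsilon^2$. For identical films,

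$$\sigma_D^{s-s}=\frac{27\zeta(3)}{8\pi^6}\,e^2\,\frac{Gi^3}{\varepsilon^4}\,\frac{\mathcal L}{(\kappa d)^2}.\tag{14}$$

This term is parametrically larger than the normal–state drag of Ref. [7] in the window $Gi\ll\varepsilon\ll\sqrt{Gi}$. That is the window in which KO derived Eq. (1). With the numerical coefficient of their Eq. (50),

$$\frac{\sigma_D^{s-s}}{\sigma_D^{KO}}\approx0.05\,\frac{Gi}{\eta^2\varepsilon}\,\frac{\mathcal L}{\ln\kappa d}.\tag{15}$$

A dirty two–dimensional film has $\eta\ll1/g$, so the ratio is parametrically large throughout the window. For $\eta=10^{-3}$, $\varepsilon=10\,Gi$ and $\mathcal L\approx\ln\kappa d$, it is about $5\times10^3$.

At the border $\varepsilon\sim Gi$, Eq. (14) gives $\rho_D/\rho\sim\mathcal L/(\kappa d)^2$. The drag is then small only because of screening. Closer to the transition Eq. (14) fails, but Eq. (2) applies as long as $\gamma_+t_*\ll1$.

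## IV. MAGNETODRAG AND HALL DRAG

Electron–hole conjugation reverses the current, the potential and the magnetic field $B$. In a symmetric layer, a rectified current is therefore allowed if it is odd in $B$. Reflection symmetry makes the component along $\vec q$ even in $B$, so this current must be perpendicular to $\vec q$. It contributes to the drag already at second order.

Let the electrochemical potential be $\phi=\phi_0e^{i\vec q\cdot\vec r-i\omega t}+\mathrm{c.c.}$, and write the rectified current as $\vec j=\vec\Lambda|\phi_0|^2$. For $\omega\ll T$, Eqs. (6)–(8) of KO take the form (Appendix A)

$$\sigma_D^{ij}=\frac T{4\pi}\int_q\int_{-\infty}^\infty d\omega\;\Lambda_2^i(\vec q,\omega;B)\,\Lambda_1^j(\vec q,\omega;-B)\,|Z(q,-i\omega)|^2 .\tag{16}$$

The index $i$ refers to the current in layer 2, and $j$ to the field in layer 1.

### A. Non–linear susceptibility of Cooper pairs

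We use the time–dependent Ginzburg–Landau equation [16],

$$2t_0(\partial_t+2ie\phi)\psi=-\hat h\psi+\zeta,\qquad\hat h=\varepsilon+2t_0D\,\vec\Pi^2,\qquad t_0=\frac\pi{16T}.\tag{17}$$

Here $\vec\Pi=-i\nabla-2e\vec A$, and the white noise $\zeta$ has intensity $4t_0$. The current operator is $2eT\,\partial\hat h/\partial\vec\Pi$. The propagator and scalar vertex of this model are those of KO's Eqs. (42) and (43) at $\eta=0$.

Like KO, we keep only the Aslamazov–Larkin channel. This is appropriate when the pair–breaking rate exceeds the characteristic frequency $T\max(|\varepsilon|,b)$, with $b$ defined below, while remaining smaller than $T$.

Take $\beta\equiv2eB>0$. The eigenvalues of $\hat h$ are

$$h_n=\varepsilon+(2n+1)b,\qquad b=2t_0D\beta=\frac{\pi eBD}{4T},$$

each with $\beta/2\pi$ states per unit area. The line $H_{c2}(T)$ is $\varepsilon_B\equiv\varepsilon+b=0$. We assume $|\varepsilon|,b\ll1$ and stay in the Gaussian region, $\varepsilon_B\gg\max(Gi,\sqrt{Gi\,b})$.

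The matrix $\varrho=\langle\psi\psi^*\rangle$ obeys

$$t_0\partial_t\varrho=1-\tfrac12\{\hat h,\varrho\}-i[V,\varrho],\qquad V=2et_0\phi,\tag{18}$$

and equals $\hat h^{-1}$ in equilibrium.

Let $\vec q\parallel\hat x$, and define $\hat a=(\Pi_x+i\Pi_y)/\sqrt{2\beta}$ and $K=\hat a^\dagger-\hat a$. The plane wave $e^{iqx}$ is a product of two factors. One acts on the guiding center, commutes with $\vec\Pi$, and drops out of the current. The other is $R=e^{uK}$, with $u=q/\sqrt{2\beta}$.

Put $V_0=2et_0\phi_0$, $w=\omega t_0$ and $\bar h_{nm}=(h_n+h_m)/2$. The first–order solution of Eq. (18) is $V_0e^{-i\omega t}\varrho_1+\mathrm{h.c.}$, where

$$(\varrho_1)_{nm}=-iR_{nm}\,\frac{h_m^{-1}-h_n^{-1}}{\bar h_{nm}-iw}.\tag{19}$$

The static second–order part satisfies

$$\tfrac12\{\hat h,\varrho_2\}=-i|V_0|^2\big([R^\dagger,\varrho_1]+[R,\varrho_1^\dagger]\big).$$

Define $X$ by $\frac12\{\hat h,X\}=\partial\hat h/\partial\Pi_y$. Cyclicity of the trace gives

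$$j_y=\frac{2eT\beta}{\pi}|V_0|^2\,\Im\,\mathrm{tr}\big([X,R^\dagger]\varrho_1\big).\tag{20}$$

Explicitly, $X=2it_0D\sqrt{2\beta}\,Y$. The real antisymmetric matrix $Y$ connects only neighboring levels, with $Y_{n+1,n}=\sqrt{n+1}\,f_n$ and $f_n=1/\bar h_{n+1,n}$. Therefore

$$j_y=\frac{2eT}{\pi}\,t_0D\,(2\beta)^{3/2}|V_0|^2\,w\sum_{n,m}y_{nm}W_{nm},\tag{21}$$

$$y_{nm}=[Y,R^\dagger]_{mn}R_{nm},\qquad W_{nm}=\frac{h_m^{-1}-h_n^{-1}}{\bar h_{nm}^2+w^2}.$$

The parity operator $(-1)^n$ maps $R\to R^\dagger$ and $Y\to-Y$. It follows that $y_{nm}$ is antisymmetric, like $W_{nm}$, so it suffices to take $n>m$.

Only small $q$ will be needed. The relevant commutators are

$$[Y,K]_{m,m+2}=\sqrt{(m+1)(m+2)}\,(f_m-f_{m+1}),$$

$$[Y,K^2]_{m,m+1}=\sqrt{m+1}\,\big[mf_{m-1}+2f_m-(m+2)f_{m+1}\big].$$

Let $\delta_m=(m+1)(m+2)(f_m-f_{m+1})$, with $\delta_{-1}=0$. Expanding $R$, we find to order $u^3$

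$$y_{m+1,m}=\frac{u^3}2(\delta_{m-1}+\delta_m),\qquad y_{m+2,m}=-\frac{u^3}2\delta_m .$$

All other elements with $n>m$ are $O(u^5)$. The sum in Eq. (21) thus equals $u^3S$, where $S=\sum_m\delta_m(W_{m+1,m}+W_{m+2,m+1}-W_{m+2,m})$. We obtain

$$\vec\Lambda=\frac{8e^3TDt_0^4}{\pi}\,\omega q^2\,S(\omega t_0)\;\hat z\times\vec q .\tag{22}$$

With $z_m=\varepsilon+(2m+3)b$ and $p(z)=1/(z^2+w^2)$, the sum becomes

$$S(w)=4b^3\sum_{m=0}^\infty\frac{(m+1)(m+2)\,p(z_m)}{z_m(z_m^2-b^2)}\left[\frac{2z_m-b}{z_m-2b}\,p(z_m-b)-\frac{2z_m+b}{z_m+2b}\,p(z_m+b)\right].\tag{23}$$

In the square brackets the first fraction exceeds 2 and the second is below 2, while $p$ is decreasing. Hence $S>0$ for all $w$ and all $\varepsilon_B>0$.

For $b\ll\varepsilon$ the brackets reduce to $b(6p/z+8zp^2)$. Replacing the sum by an integral and integrating by parts gives the first line below. For $\varepsilon_B\ll b$ the term $m=0$ dominates and gives the second:

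$$S(w)\simeq\begin{cases}\displaystyle2b\int_\varepsilon^\infty\frac{(z-\varepsilon)\,dz}{z^3(z^2+w^2)^2},&b\ll\varepsilon,\\[3mm]\displaystyle\frac{4b}{\varepsilon_B\,(b^2+w^2)(4b^2+w^2)},&\varepsilon_B\ll b.\end{cases}\tag{24}$$

### B. Superconductor–superconductor drag

The characteristic frequency is $w\sim\max(|\varepsilon|,b)$, and the expansion in $q$ holds for $Dq^2\ll\omega$. For $\mathcal Dq^2\gg\omega$, Eq. (4) gives $|Z|^2=\omega^2C^2/\sigma_1^2\sigma_2^2q^8$.

Since $\Lambda\propto q^3$, the momentum integral in Eq. (16) is $\int dq^2/q^2$ over $\omega/\mathcal D<q^2<\omega/D$. It equals $\ln\kappa d$. The angular average gives $1/2$, and reversing $B$ in layer 1 gives a minus sign. Using $CD_l/\sigma_l=1/2\kappa_ld$, we obtain

$$\sigma_D^{xx}=-\frac{e^2}{32\pi}\,Gi_1Gi_2\,\frac{\ln\kappa d}{\kappa_1\kappa_2d^2}\,I,\qquad I=\int_{-\infty}^\infty dw\,w^4S_1(w)S_2(w).\tag{25}$$

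Because $S_l>0$, this contribution is negative at every nonzero field, for any two films. For identical films (Appendix B),

$$\sigma_D^{xx}=-e^2Gi^2\,\frac{\ln\kappa d}{(\kappa d)^2}\times\begin{cases}\dfrac{71-102\ln2}{3360}\,\dfrac{b^2}{\varepsilon^5},&b\ll\varepsilon,\\[3mm]\dfrac1{108\,b\,\varepsilon_B^2},&\varepsilon_B\ll b.\end{cases}\tag{26}$$

The weak–field expression is about $10^{-3}(b/\eta\varepsilon)^2$ times Eq. (1) in magnitude. It overtakes the positive term (14) at $b\sim\sqrt{Gi\,\varepsilon}$, up to logarithms. When Eq. (14) dominates at zero field, the drag therefore changes sign in a field parametrically smaller than $b\sim\varepsilon$.

### C. Superconductor–normal metal Hall drag

Let layer 1 be a normal diffusive metal. In our normalization, Eq. (17) of KO reads

$$\vec\Lambda_n=\frac{2e\sigma_nD_nq^2}{\epsilon_F\,\omega}\,\vec q .$$

This vector is perpendicular to the one in Eq. (22), so their product contributes only to the Hall component. The same momentum integration gives

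$$\sigma_D^{yx}=\frac{e^2}{8\pi^2}\,\frac T{\epsilon_F}\,Gi\,\frac{\ln\kappa d}{\kappa_n\kappa_sd^2}\,I_H,\qquad I_H=\int_{-\infty}^\infty dw\,w^2S(w).\tag{27}$$

By Appendix B,

$$I_H=16\pi b^4\sum_{m=0}^\infty\frac{(m+1)(m+2)}{z_m(z_m^2-b^2)(z_m^2-4b^2)}\simeq\begin{cases}\pi b/6\varepsilon^2,&b\ll\varepsilon,\\ 4\pi/3\varepsilon_B,&\varepsilon_B\ll b.\end{cases}\tag{28}$$

In weak fields this exceeds KO's longitudinal fluctuation correction, their Eq. (47), by a factor of order $b/\eta\varepsilon$.

For non–interacting layers KO found that the Hall trans–conductance cancels on inverting the conductance matrix, so that $\rho_D^{xy}=0$. An energy–dependent scattering time is known to spoil this cancellation [17]. Pair fluctuations spoil it in a singular way.

Indeed, the inversion adds terms equal to $\sigma_D^{xx}\sim e^2/g(\kappa d)^2$ times the Hall angles. These angles are of order $bT/\epsilon_F$ for normal carriers and $\eta\,b\,Gi/\varepsilon^2$ for pairs [16]. The added terms are smaller than Eq. (27) by factors of order $\varepsilon^2$ and $Gi$, respectively. Hence $|\rho_D^{xy}|=|\sigma_D^{yx}|/\sigma_n\sigma_s$ to leading order.

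## V. DISCUSSION OF THE RESULTS

The relation between drag and non–linear susceptibilities accounts for a process in which the layers exchange two charge fluctuations. We have found the contribution of a process in which they exchange one charge fluctuation and one temperature fluctuation. It requires no electron–hole asymmetry. Its logarithmic part, Eq. (2), contains only separately measurable quantities. Near the superconducting transition it is parametrically larger than the second–order term and has a stronger divergence. Table I compares the results.

**TABLE I.** Fluctuation trans–conductance in units of $e^2/(\kappa d)^2$. Logarithms and numerical factors are omitted.

| System | Ref. [5], $B=0$ | $B=0$ | $b\ll\varepsilon$ | $\varepsilon_B\ll b$ |
|---|---|---|---|---|
| Two superconductors | $\eta^2Gi^2/\varepsilon^3$ | $+Gi^3/\varepsilon^4$ | $-Gi^2b^2/\varepsilon^5$ | $-Gi^2/b\varepsilon_B^2$ |
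| Superconductor and metal | $\eta\,(T/\epsilon_F)\,Gi/\varepsilon$ | Eq. (13) | $(T/\epsilon_F)\,Gi\,b/\varepsilon^2$ (Hall) | $(T/\epsilon_F)\,Gi/\varepsilon_B$ (Hall) |

Three predictions can be tested. First, the zero–field drag should follow the product $(d\rho_1/dT)(d\rho_2/dT)$, including its sign. Second, a weak perpendicular field should reverse the drag between two superconductors. Third, a Hall drag should appear between a superconductor and a normal metal and grow toward $H_{c2}(T)$. All three effects carry the factor $(\kappa d)^{-2}$, which favors low–density superconductors and thin barriers.

Equation (2) has logarithmic accuracy. The non–logarithmic remainder depends on $g$ and $\varepsilon$, and finding it requires a microscopic calculation that we have not done. The results of Sec. IV are further limited to Gaussian fluctuations described by Eq. (17). We do not claim to explain the experiments [3,4]. In particular, the non–reciprocity reported in Ref. [3] lies outside the linear response considered here.

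## APPENDIX A: INTERLAYER IMPEDANCE AND HEAT CONDUCTANCE

The inverse capacitance matrix is

$$(\hat C^{-1})_{lm}=\frac{2\pi}q\,e^{-qd|l-m|}+\frac{\delta_{lm}}{2e^2\nu_l}.$$

For $qd\ll1$ and $\kappa_ld\gg1$, where $\kappa_l=4\pi e^2\nu_l$, this gives $C_{11}=C_{22}=-C_{12}=C=1/4\pi d$. The omitted terms describe the fast relaxation of the total charge. They are negligible at frequencies below $\sigma/d\sim D\kappa/d$, and we assume that $T$ lies below this scale. Inverting $s\hat C+q^2\hat\sigma$ then gives Eq. (4).

In a diffusive layer, the electrochemical potential is $r_l=s/(s+D_lq^2)$ times the electrostatic one, with $s=-i\omega$. The screened interaction and the susceptibility used by KO are therefore

$$U=\frac{e^2sZ}{r_1r_2},\qquad\vec\Gamma_l=\frac{|r_l|^2}{e^2}\vec\Lambda_l .$$

It follows that $\Gamma_1\Gamma_2|U|^2=\omega^2\Lambda_1\Lambda_2|Z|^2$. Substituting this into their Eq. (6) and expanding $\sinh(\omega/2T)$ gives Eq. (16). If the $\sinh$ is retained and $\vec\Lambda_n$ is used for both layers, one recovers their normal–state result, Eq. (26) of Ref. [5]. This confirms the normalization.

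The Coulomb heat conductance follows from the standard near–field formula [13,18]. With the Bose function $N(\omega)$, it reads

$$G=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\frac{\partial N}{\partial T}\int_q4\sigma_1\sigma_2\,q^4|Z(q,-i\omega)|^2 .$$

The momentum integral equals $C\omega/2(\sigma_1+\sigma_2)$, and $\int_0^\infty d\omega\,\omega^2\partial_TN=6\zeta(3)T^2$. The relevant frequencies are of order $T$, where the conductivities have their normal values. This gives Eq. (12), which for identical layers coincides with Eq. (30) of Ref. [13].

## APPENDIX B: FREQUENCY INTEGRALS

We use

$$\int_{-\infty}^\infty dw\,w^2p(z)p(z')=\frac\pi{z+z'},\qquad\int_{-\infty}^\infty dw\,w^4p^2(z)p^2(z')=\frac\pi{2(z+z')^3}.\tag{B1}$$

The first identity, applied to each term of Eq. (23), gives the sum in Eq. (28). The second, applied to the lower line of Eq. (24), gives $I=8\pi/(27b\varepsilon_B^2)$.

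In weak fields the second identity gives

$$I=2\pi b^2\int_\varepsilon^\infty\!\!\int_\varepsilon^\infty\frac{(z-\varepsilon)(z'-\varepsilon)\,dz\,dz'}{z^3z'^3(z+z')^3}.$$

We restrict the integral to $z'>z$, double it, and set $z=\varepsilon/x$ and $z'=\varepsilon/xy$. The $x$ integral is $\int_0^1dx\,x^4(1-x)(1-xy)=1/30-y/42$. The remaining integrals are

$$\int_0^1\frac{y^3\,dy}{(1+y)^3}=\frac{17}8-3\ln2,\qquad\int_0^1\frac{y^4\,dy}{(1+y)^3}=6\ln2-\frac{33}8 .$$

Thus

$$I=\frac{4\pi b^2}{\varepsilon^5}\int_0^1\frac{y^3\,dy}{(1+y)^3}\left(\frac1{30}-\frac y{42}\right)=\frac{\pi\,(71-102\ln2)}{105}\,\frac{b^2}{\varepsilon^5}.\tag{B2}$$

Substituting the two limits of $I$ into Eq. (25) gives Eq. (26).
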